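\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
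\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\title{\sc The Depth of the Koszul Homology of a Simplicial Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Faridi proved that the facet ideal of a simplicial
tree has sliding depth, which is a lower bound on the depths of its
Koszul homology modules. We compute all of these depths exactly, for
every simplicial forest and over every field, in terms of a
generalization of vertex covers. We also prove a converse to Faridi's
theorem: a normally torsion-free square-free monomial ideal has
sliding depth only if it is the facet ideal of a forest.
\end{abstract}

Let $I$ be an ideal with $q$ minimal generators in a polynomial ring
$R$ in $n$ variables, and let $\HH_i$ be the homology modules of the
Koszul complex on these generators. Simis, Vasconcelos and Villarreal
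([SVV]) showed that the edge ideal of a tree satisfies the
\emph{sliding depth} inequalities
$$\depth \HH_i\geq n-q+i .$$
Faridi ([F1]) introduced simplicial trees and proved the same
inequalities for their facet ideals. They are often strict. For the
path $I=(ab,bc,cd)$, for instance, the bound for $\HH_0$ is $1$ and
the depth is $2$.

For a simplicial forest the exact depth is known for the last nonzero
Koszul homology module, for all $\HH_i$ when $R/I$ is Cohen-Macaulay
([F1]), and for $\HH_0=R/I$, which is sequentially Cohen-Macaulay
([F2]; see also [MV]). Much of the later work concerns the powers of
$I$. Fouli, H\`a and Morey ([FHM]) bound their depth, Namiq ([N])
bounds their regularity, and Wang and Lu ([WL]) have a formula for
their depth when $I$ is the edge ideal of a graph. Depth results for
powers give estimates for $\depth\HH_i$ through the approximation
complexes of [HSV], but we know of no earlier determination of all
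these depths, even for graphs.

In this paper we prove that for every simplicial forest and every
nonzero $\HH_i$,
$$\depth \HH_i=\max\{\,n-q+i,\ n-\rho_i\,\}$$
(Theorem~\ref{main}). Here $\rho_i$ is the largest number of variables
in an ideal that contains $I$ and is generated by variables and at
most $i$ further monomials, none of the variables being superfluous
for the containment. For a graph, $n-\rho_i$ is the least size of a
dominating set that spans at most $i$ edges (Corollary~\ref{graphs}).
The formula extends by polarization to the $M$-sequences of Conca and
De Negri (Corollary~\ref{polar}).

We then ask how far the hypothesis of Faridi's theorem can be relaxed.
Forests are normally torsion-free ([HHTZ]), and we show that no other
normally torsion-free square-free monomial ideal has sliding depth
(Theorem~\ref{converse}). In particular the theorem extends to no
other bipartite graph and to no other balanced complex.

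The proof of the formula moves the question to the canonical module of
the associated graded ring of $I$, and then eliminates the vertices
one at a time. The elimination is modeled on the greedy algorithm of
Hoffman, Kolen and Sakarovitch ([HKS]) for totally balanced matrices.

\section{Setup and mixed covers}

Throughout, $\Delta$ is a simplicial complex with vertex set $V$ and
facets $F_1,\ldots,F_q$, and $n=|V|$. We let $R=k[x_v: v\in V]$ over a
field $k$, with graded maximal ideal $\mm$. We identify a subset of
$V$ with its indicator vector, write $\one$ for the vector of all
ones, and put $w(X)=\sum_{v\in X}w_v$. We abbreviate
$F\setminus\{v\}$ and $F\cup\{v\}$ to $F-v$ and $F+v$.

The facet ideal is $I=\F(\Delta)=(x^{F_1},\ldots,x^{F_q})$, and $g$ is
its height. Its Koszul homology $\HH_i$ is nonzero exactly for
$0\leq i\leq q-g$.

\begin{definition}[forest, special cycle, nest point] A facet $F$ is a
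\emph{leaf} if it is the only facet, or if some other facet contains
the intersection of $F$ with each of the other facets. $\Delta$ is a
\emph{forest} if every nonempty collection of its facets has a leaf.

Let $\A$ be a finite family of subsets of $V$, with repetitions and
inclusions allowed. A \emph{special cycle} of $\A$ consists of members
$A_1,\ldots,A_\ell$, $\ell\geq3$, and distinct vertices
$v_1,\ldots,v_\ell$ with
$A_j\cap\{v_1,\ldots,v_\ell\}=\{v_j,v_{j+1}\}$, indices being read
modulo $\ell$. A vertex $z$ is a \emph{nest point} if the members
containing $z$ form a chain under inclusion.
\end{definition}

A family without special cycles still has none after we discard
members or remove a vertex from all members. Recall that $I$ satisfies
$\F_1$ if $\mu(I_p)\leq\height p$ for all primes $p\supseteq I$, and
that $I$ is of \emph{linear type} if its symmetric and Rees algebras
agree. The square-free ideal $I$ is \emph{normally torsion-free} if
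$$I^t=\bigcap_X\,(x_v:v\in X)^t\quad\text{for all }t,$$
where $X$ runs over the vertex covers of $\Delta$. We use the
following known results.

\begin{theorem}\label{known}
(a) {\rm([HHTZ], Theorem 3.2 and Corollary 1.6)} $\Delta$ is a forest
if and only if its facets have no special cycle. In that case $I$ is
normally torsion-free.

(b) {\rm([BK])} A family without special cycles on a nonempty vertex
set has a nest point.

(c) {\rm([F1])} The facet ideal of a forest has sliding depth and
satisfies $\F_1$.

(d) {\rm([HSV])} Suppose that $I$ has sliding depth and satisfies
$\F_1$. Then $I$ is of linear type, and
$G={\rm gr}_I(R)=\Sym_{R/I}(I/I^2)$ is Cohen-Macaulay. With
$S=R[T_1,\ldots,T_q]$, there is an exact sequence
$$\cdots\longrightarrow \HH_2\otimes_RS(-2)\longrightarrow
\HH_1\otimes_RS(-1)\longrightarrow \HH_0\otimes_RS\longrightarrow
G\longrightarrow0,$$
in which the maps between the terms $\HH_i\otimes_RS(-i)$ are linear
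in the $T_j$.
\end{theorem}

Part (c) is stated in [F1] for trees. It passes to forests by taking
tensor products over $k$.

\begin{definition}[mixed cover] Let $\A$ be a family of subsets of
$V$. Consider a pair $(C,\U)$, where $C\subseteq V$ and $\U$ is a set
of nonempty subsets of $V$. A vertex $c\in C$ \emph{covers} $A\in\A$
if $c\in A$, and a set $U\in\U$ \emph{covers} $A$ if $U\subseteq A$.
We call $A$ \emph{private} for an element of $C$ or of $\U$ if it is
covered by that element and by no other.

The pair is a \emph{partial cover} if every $c\in C$ has a private
member. It is a \emph{mixed cover} if in addition every member of $\A$
is covered. We set
$$\rho_i=\max\{\,|C| : (C,\U)\text{ is a mixed cover of the facets of
}\Delta,\ |\U|\leq i\,\}.$$
\end{definition}

Thus $\rho_0$ is the largest size of a minimal vertex cover, and
$g\leq\rho_0\leq\rho_1\leq\cdots$. The sets in $\U$ need not be
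facets.

\begin{example} Take the triangles $\{a,b,c_j\}$, $1\leq j\leq s$, and
attach $r\geq1$ pendant edges at each of $a,b,c_1,\ldots,c_s$. The
result is a tree. The set $C$ of free ends of the pendant edges misses
$s$ facets, but $(C,\{\{a,b\}\})$ is a mixed cover. So
$\rho_1\geq r(s+2)$.
\end{example}

\section{The canonical module of the graded ring of a forest}

We grade $S$ by $\deg T_j=1$ and $\deg x_v=0$. The word \emph{degree}
always refers to this grading. There is also a \emph{multidegree}, in
which $T_j$ has the same multidegree as $x^{F_j}$. We write
$\HH_j(T;M)$ for the Koszul homology of a module $M$ with respect to
all the $T$-variables that act on it.

\begin{definition}[the module $\Omega$]\label{omega} For $w\in\NN^V$
let $\nu(w)$ be the minimum of $w(X)$ over the vertex covers $X$ of
$\Delta$. Let $\Omega$ be the vector space with basis $[w]$, for
$w\in\ZZ^V$ with $w\geq\one$, where $[w]$ has degree $\nu(w)$ and
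multidegree $w$. Set
$$x_v[w]=[w+v]\ \text{ if }\nu(w+v)=\nu(w),\qquad
T_j[w]=[w+F_j]\ \text{ if }\nu(w+F_j)=\nu(w)+1,$$
and let these products be zero otherwise.
\end{definition}

Adding the multidegree of a variable raises $\nu$ by at least the
degree of that variable, so this rule makes $\Omega$ an $S$-module.
The modules of the next section are defined by the same rule.

\begin{proposition}\label{duality} If $\Delta$ is a forest, then for
all $i$ and $p$,
$$\Ext^p_R(\HH_i,R)\cong\HH_{q-i-p}(T;\Omega)_{q-i}.$$
\end{proposition}

\begin{proof} We first show that $\Omega$ is the graded canonical
module of $G$. Since $I$ is normally torsion-free, the extended Rees
ring $E=R[I\tau,\tau^{-1}]$ is the semigroup ring of the lattice
points of the pointed cone $\{(w,t): w\geq0,\ t\leq\nu(w)\}$. By the
theorem of Danilov and Stanley ([BH], Theorem 6.3.5), $\omega_E$ is
spanned by the interior lattice points, that is, by those with
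$w\geq\one$ and $t<\nu(w)$. Now $G=E/\tau^{-1}E$ and $\tau^{-1}$ has
degree $-1$, so $(\omega_G)_t=(\omega_E/\tau^{-1}\omega_E)_{t-1}$.
This space is spanned by the $w\geq\one$ with $\nu(w)=t$, and the
multiplication is that of Definition~\ref{omega}.

Regard $R$ as $S/(T_1,\ldots,T_q)$. The modules $\HH_i\otimes_RS(-i)$
of Theorem~\ref{known}(d) have no higher $\Tor$ with $R$ over $S$, and
the maps between them vanish modulo the $T_j$. Hence $\Tor_i^S(G,R)$
is $\HH_i$, concentrated in degree $i$.

Let $\mathbb F$ be the minimal free resolution of $G$ over $S$. Then
$(\mathbb F\otimes_SR)_i$ is a complex of free $R$-modules whose only
homology is $\HH_i$, in position $i$. So $\Ext^p_R(\HH_i,R)$ is the
cohomology of its $R$-dual in position $p+i$. This dual is the degree
$q-i$ part of $\Hom_S(\mathbb F,S(-q))\otimes_SR$. Since $G$ is
Cohen-Macaulay of codimension $q$, the complex
$\Hom_S(\mathbb F,S(-q))$ is a free resolution of $\Omega$, in which
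position $p+i$ becomes homological degree $q-p-i$.
\end{proof}

\section{Koszul homology of forests}

\begin{theorem}[Main Theorem: the exact depth]\label{main} Let
$\Delta$ be a forest with $n$ vertices and $q$ facets, and let $k$ be
any field. For $0\leq i\leq q-g$, the Koszul homology of $\F(\Delta)$
satisfies
$$\pd\HH_i=\min\{q-i,\ \rho_i\},\qquad\text{that is,}\qquad
\depth\HH_i=\max\{n-q+i,\ n-\rho_i\}.$$
\end{theorem}

\noindent{\bf Proof of Main Theorem.} By Proposition~\ref{duality},
$\pd\HH_i$ is the largest value of $t-j$ with
$\HH_j(T;\Omega)_t\neq0$, where $t=q-i$. We bound this number from
above and from below by eliminating nest points. Each induction needs
a larger class of modules.

\medskip

For the upper bound, let a \emph{marked family} $\W$ consist of a
family $(A_l)_{l\in J}$ of subsets of a set $V$ without special
cycles, together with \emph{marks} $\lambda_l\in\{0,1\}$. Let
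$\Omega(\W)$ have basis $[w,d]$, where $w\in\ZZ^V$, $w\geq\one$, and
$d\in\ZZ^J$, $d\geq\lambda$. The degree of $[w,d]$ is
$$\nu(w,d)=\min_{X\subseteq V}\Big(w(X)+\sum_{A_l\cap X=\emptyset}d_l\Big).$$
The variable $T_l$ adds $A_l$ to $w$ and $1$ to $d_l$ if this raises
$\nu$ by exactly one, and acts as zero otherwise. This makes
$\Omega(\W)$ a module over $k[T_l:l\in J]$, multigraded by $(w,d)$.
For a partial cover $(C,\U)$ of the family, put
\begin{align*}
{\rm score}&=|C|+\#\{l: A_l\text{ is not covered and }\lambda_l=1\},\\
{\rm cost}&=|\U|+\#\{l: A_l\text{ is not covered and }\lambda_l=0\}.
\end{align*}

\begin{lemma}[Homology gives covers]\label{upper} If
$\HH_j(T;\Omega(\W))_t\neq0$, then $\W$ has a partial cover with score
at least $t-j$ and cost at most $|J|-t$.
\end{lemma}

\begin{proof} We use induction on $|V|$. If $V=\emptyset$, then
$\Omega(\W)$ is free on one generator of degree $\sum\lambda_l$, and
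the empty pair has the required score and cost.

Otherwise let $z$ be a nest point. Number the members containing it as
$A_1\subseteq\cdots\subseteq A_m$, so that \emph{among equal sets,
those marked $0$ come first}. For $0\leq l\leq m$ put
$$\sigma_l=w_z-d_1-\cdots-d_l,\qquad
\theta_l=\begin{cases}1&\text{if }\lambda_1=\cdots=\lambda_l=0,\\
0&\text{otherwise,}\end{cases}$$
with $\theta_0=1$. For $1\leq a\leq m+1$ let $\Omega_a$ be the span of
the basis elements with $\sigma_{a-1}\geq\theta_{a-1}$. No variable
decreases any $\sigma_l$, and $\theta_{l-1}\leq\theta_l+\lambda_l$. So
we have a chain of submodules
$$\Omega(\W)=\Omega_1\supseteq\Omega_2\supseteq\cdots\supseteq\Omega_{m+1}.$$

\emph{The factors.} Let $\W_{m+1}$ be obtained by removing $z$ from
$V$ and from all members. For $a\leq m$, let $\W_a$ be obtained from
$\W_{m+1}$ by discarding the indices $a+1,\ldots,m$ and changing the
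mark $\lambda_a$ to $\theta_{a-1}$.

For $X\subseteq V-z$, the members of the chain missed by $X$ form an
initial segment $A_1,\ldots,A_b$. The better of the two sets $X$ and
$X+z$ pays
\begin{equation}\label{pay}
\min\{w_z,\ d_1+\cdots+d_b\}
\end{equation}
for $z$ and the chain together. On $\Omega_{m+1}$ this is
$d_1+\cdots+d_b$. Since every variable preserves $\sigma_m$, the
module $\Omega_{m+1}$ is a direct sum of copies of $\Omega(\W_{m+1})$.

Now let $a\leq m$, and filter $\Omega_a/\Omega_{a+1}$ by the value of
$d_{a+1}+\cdots+d_m$. On the factors, $T_{a+1},\ldots,T_m$ act as
zero, and the other variables preserve $\sigma_a,d_{a+1},\ldots,d_m$.
Fix these numbers, with $\sigma_a<\theta_a$. Put $d'_a=\sigma_{a-1}$,
and $d'_l=d_l$ for the other indices of $\W_a$. Then
$[w,d]\mapsto[w|_{V-z},d']$ is a bijection onto the basis of
$\Omega(\W_a)$. Indeed, its inverse is given by
$$w_z=d'_1+\cdots+d'_a\geq1,\qquad
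d_a=d'_a-\sigma_a\geq\theta_{a-1}-\theta_a+1\geq1.$$
Since $\sigma_{a-1}\geq0\geq\sigma_a$, the quantity (\ref{pay}) equals
$d'_1+\cdots+d'_{\min\{a,b\}}$. So the bijection preserves degrees,
and it commutes with the variables of $\W_a$. Each factor is therefore
a direct sum of copies of $\Omega(\W_a)$.

In each multidegree the Koszul complex is finite dimensional, so one
of the factors has nonzero $\HH_j$ in degree $t$. Let $J_a$ be the
index set of the corresponding $\W_a$. The variables outside $J_a$ act
as zero and contribute an exterior algebra. Hence
$\HH_{j-e}(T;\Omega(\W_a))_{t-e}\neq0$ for some $e$ with
$0\leq e\leq|J|-|J_a|$. By induction, $\W_a$ has a partial cover
$(C,\U)$ with score at least $t-j$ and cost at most
$|J_a|-t+e\leq|J|-t$.

\emph{Lifting the cover.} It remains to find a partial cover of $\W$
whose score is no smaller and whose cost is no larger. If $a=m+1$, or
if $A_a$ is covered, then $(C,\U)$ itself will do, because the
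discarded members contain $A_a$.

Suppose that $A_a$ is not covered. Then neither are
$A_1,\ldots,A_{a-1}$, so the private members of $C$ in $\W_a$ come
from members of $\W$ that do not contain $z$. They stay private in
each of the following three cases.

\emph{Case 1: $\theta_{a-1}=1$.} Add $z$ to $C$. It covers the whole
chain, and $A_a$ is private for it. The point of score that $A_a$
earned in $\W_a$ is now earned by $z$, and $A_1,\ldots,A_{a-1}$ earned
none.

\emph{Case 2: $\theta_{a-1}=0$ and $\lambda_a=0$.} In $\W_a$ the index
$a$ cost one unit. Spend this unit by adding $A_a$ to $\U$. This
covers $A_a,\ldots,A_m$ and the earlier members equal to $A_a$. The
latter are marked $0$ by the choice of numbering, so no score is lost.

\emph{Case 3: $\theta_{a-1}=0$ and $\lambda_a=1$.} Again the index $a$
cost one unit in $\W_a$. In $\W$, the member $A_a$ and the later
members equal to it are marked $1$, so they cost nothing. If the chain
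has a member strictly larger than $A_a$, spend the unit by adding the
first such member to $\U$. This covers the rest of the chain.
\end{proof}

For the lower bound, let a \emph{system} $\cS=(V,\A,\B)$ consist of
two families of subsets of $V$ which together have no special cycle,
the members of $\A$ being nonempty. Put
$$\nu_\cS(w)=\min\big\{\,w(X)+\#\{B\in\B: B\cap X=\emptyset\}\ :\
X\text{ meets every }A\in\A\,\big\}.$$
Using this function in Definition~\ref{omega} gives a module
$\Omega(\cS)$ over the polynomial ring in the $x_v$, $v\in V$, and the
$T_A$, $A\in\A$.

\begin{lemma}[Covers give homology]\label{lower} Let $(C,\U)$ be a
mixed cover of $\A$ that covers no member of $\B$, and put
$$r=|C|+|\B|,\qquad h=|\A|+|\B|-|\U|.$$
Then for every $t$ with $\nu_\cS(\one)\leq t\leq h$ there is a
$j\leq\max\{0,t-r\}$ such that $\HH_j(T;\Omega(\cS))_t\neq0$.
\end{lemma}

\begin{proof} If every $A\in\A$ has a vertex $v$ with $w_v=1$, then
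$[w]$ is nonzero in $\HH_0(T;\Omega(\cS))$. This settles
$t=\nu_\cS(\one)$. Raising one coordinate by one raises $\nu_\cS$ by
at most one, so it also gives the following.
\begin{itemize}
\item[$(*)$] If $\{z\}\notin\A$ and $N\geq0$, the lemma holds for
$\nu_\cS(\one)\leq t\leq\nu_\cS(\one+Nz)$.
\end{itemize}

We use induction on $|V|+|\A|$. If $V=\emptyset$, then
$h=|\B|=\nu_\cS(\one)$ and we are done. Increasing $r$ and $h$ only
strengthens the assertion. So we may take $|\U|$ minimal among the
covers as in the lemma whose values of $r$ and $h$ are at least the
given ones. Then every $U\in\U$ has a private member in $\A$.

Suppose first that $A\subseteq A'$ for two members of $\A$, and let
$\cS'$ be obtained by discarding $A'$. This does not change $\nu_\cS$.
If $A'$ is private for some element, then so is $A$. Hence $(C,\U)$ is
a mixed cover for $\cS'$, with values $r$ and $h-1$. Counting private
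members gives $|\A|-1\geq|C|+|\U|$, that is, $h-1\geq r$. Since
$T_{A'}-x^{A'\setminus A}T_A$ acts as zero,
$$\HH_j(T;\Omega(\cS))_t\cong\HH_j(T;\Omega(\cS'))_t\oplus
\HH_{j-1}(T;\Omega(\cS'))_{t-1}.$$
By induction, the first summand settles $t<h$, and the second settles
$t=h$ when $h>\nu_\cS(\one)$.

We may now assume that the members of $\A$ are pairwise incomparable.
Let $z$ be a nest point of $\A\cup\B$. At most one member $F$ of $\A$
contains $z$. Below, $w'$ denotes the restriction of $w$ to $V-z$. In
each case we construct a system $\cS'$ on $V-z$ and a cover with the
same values $r$ and $h$.

\emph{Case 1: $z\in C$.} Then $F$ is private for $z$, and no member of
$\B$ or $\U$ contains $z$. Form $\cS'$ by removing $F$ from $\A$ and
adding $F-z$ to $\B$, and use the cover $(C-z,\U)$. For $w_z=1$ we
have $\nu_\cS(w)=\nu_{\cS'}(w')$. In such a multidegree no term of the
Koszul complex involves $T_F$. So the Koszul complex of $\Omega(\cS')$
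is a direct summand of that of $\Omega(\cS)$, and the induction
hypothesis applies.

\emph{Case 2: $z$ lies neither in $C$ nor in a member of $\U$.} Then
$\{z\}\notin\A$. Form $\cS'$ by removing $z$ from all members, and
keep the cover. If $w_z$ is large compared with $w'$, then
$\nu_\cS(w)=\nu_{\cS'}(w')$. So the Koszul complex of $\Omega(\cS')$
in multidegree $w'$ agrees with that of $\Omega(\cS)$ in multidegree
$w$ for large $w_z$. Induction settles $t\geq\nu_{\cS'}(\one)$, and
$(*)$ settles the smaller values.

\emph{Case 3: $z\notin C$ and $z\in U\in\U$.} Then $F$ is private for
$U$, and $U$ covers nothing else. Let $B_1\subseteq\cdots\subseteq B_m$
be the members of $\B$ containing $z$. We have $m\geq1$, since
otherwise the cover $(C+z,\U\setminus\{U\})$ would contradict the
minimality of $|\U|$. As $U\not\subseteq B_m$, we have
$B_m\subsetneq F$.

Form $\cS'$ by discarding $F$ and removing $z$ from the members of
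$\B$, and use the cover $(C,\U\setminus\{U\})$. Let $\cS''$ be $\cS'$
without $B_m-z$. A set $X\subseteq V-z$ that misses $F$ also misses
all the $B_l$. Comparing $X$ with $X+z$ therefore gives
$$\nu_\cS(w)=\nu_{\cS'}(w')\ \text{ if }w_z=m,\qquad
\nu_\cS(w)=\nu_{\cS''}(w')\ \text{ if }w_z=m-1.$$

Consider the part of the Koszul complex of $\Omega(\cS)$ in the
multidegrees with $z$-coordinate $m$. If $m=1$, it is the Koszul
complex of $\Omega(\cS')$. If $m\geq2$, it is the mapping cone of the
map of Koszul complexes induced by $T_F:\Omega(\cS'')\to\Omega(\cS')$.
In that case the cokernel of
$$T_F:\HH_j(T;\Omega(\cS''))_{t-1}\longrightarrow\HH_j(T;\Omega(\cS'))_t$$
embeds in $\HH_j(T;\Omega(\cS))_t$.

We always have $\nu_{\cS'}(w'+(B_m-z))\geq\nu_{\cS''}(w')+1$. So there
is a module homomorphism $\varphi:\Omega(\cS'')\to\Omega(\cS')$ of
degree one that sends $[w']$ to $[w'+(B_m-z)]$ when equality holds,
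and to zero otherwise. Moreover
$$T_F=x^{F\setminus B_m}\varphi,\qquad F\setminus B_m\neq\emptyset.$$
The image of $T_F$ on homology thus consists of multiples of an
$x$-variable. Since all multidegrees are nonnegative, the cokernel is
nonzero whenever $\HH_j(T;\Omega(\cS'))_t$ is nonzero.

Induction now settles $t\geq\nu_{\cS'}(\one)=\nu_\cS(\one+(m-1)z)$.
Since $F\neq\{z\}$, the smaller values are settled by $(*)$.
\end{proof}

\noindent{\bf Conclusion of Proof of Main Theorem.} Let $t=q-i$, and
suppose that $\HH_j(T;\Omega)_t$ is nonzero in multidegree $w$. Let
$\W$ be the family of facets of $\Delta$, all marked $0$. If all $d_l$
are large compared with $w$, the Koszul complex of $\Omega(\W)$ in
multidegree $(w,d)$ agrees with that of $\Omega$ in multidegree $w$.
By Lemma~\ref{upper} there is a partial cover $(C,\U)$ with
$|C|\geq t-j$ and cost at most $q-t=i$. Add the uncovered facets to
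$\U$. Since no facet contains another, the result is a mixed cover,
and so $t-j\leq\rho_i$. Also $t-j\leq t$. Hence
$\pd\HH_i\leq\min\{q-i,\rho_i\}$.

Conversely, take a mixed cover with $|C|=\rho_i$ and $|\U|\leq i$.
Apply Lemma~\ref{lower} with $\A$ the family of facets and
$\B=\emptyset$. Here $\nu(\one)=g\leq t\leq q-|\U|$. We obtain
$\HH_j(T;\Omega)_t\neq0$ for some $j$ with $t-j\geq\min\{t,\rho_i\}$.
The formula for the depth follows from the Auslander-Buchsbaum formula.
\hfill$\square$

\medskip

In particular the depths do not depend on $k$, and the sliding depth
bound is attained at $i$ exactly when $\rho_i\geq q-i$. As $i$ grows,
the depth first weakly decreases and then increases in steps of one.

\begin{corollary}[Forests that are graphs]\label{graphs} Let $\Delta$
be a graph without cycles or isolated vertices. Let $\gamma_i$ be the
least size of a dominating set that contains at most $i$ edges. Then
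for $0\leq i\leq q-g$,
$$\depth\HH_i=\max\{n-q+i,\ \gamma_i\}.$$
\end{corollary}

\begin{proof} In a mixed cover, a member of $\U$ without a private
edge can be dropped, and a singleton with a private edge can be moved
to $C$. So we may take $\U$ to be the set of edges contained in
$D=V\setminus C$. A vertex of $C$ then has a private edge exactly when
it has a neighbor in $D$. Hence $n-\rho_i=\gamma_i$.
\end{proof}

\begin{example} For the path on $n$ vertices,
$\depth\HH_i=\max\{i+1,\lceil n/3\rceil\}$. For an edge with $r\geq2$
pendant edges at each end, the depths of $\HH_0,\ldots,\HH_{2r-1}$ are
$$r+1,\ 2,\ 3,\ \ldots,\ 2r.$$
So $\depth\HH_1$ can be arbitrarily far below $\depth R/I$.
\end{example}

\begin{corollary}[Ideals that are not square-free]\label{polar} Let
$L$ be a monomial ideal that satisfies $\F_1$ and whose polarization
is the facet ideal $I$ of a forest. Then the Koszul homology of $L$
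satisfies $\pd\HH_i(L)=\min\{q-i,\rho_i\}$ for $0\leq i\leq q-g$.
\end{corollary}

\begin{proof} Let $\mathbf y$ be the sequence of linear forms that
specializes $I$ to $L$, and let $R_0=R/(\mathbf y)$. It is regular on
$R/I$, so $G/\mathbf yG=\Sym_{R_0/L}(L/L^2)$. By [HR] this ring has
dimension $\max_{p\supseteq L}\{\dim R_0/p+\mu(L_p)\}$, which is at
most $\dim R_0$ by $\F_1$. Since $G$ is Cohen-Macaulay of dimension
$n$, the sequence $\mathbf y$ is regular on $G$, and so on each $G_t$.

By the proof of Proposition~\ref{duality}, the degree $i$ part of the
Koszul complex of the $T_j$ on $G$ gives an exact sequence
$$0\longrightarrow\HH_i\longrightarrow G_0^{\binom qi}\longrightarrow
G_1^{\binom q{i-1}}\longrightarrow\cdots\longrightarrow
G_i\longrightarrow0.$$
So $\mathbf y$ is regular on every $\HH_i$. Therefore
$\HH_i(L)=\HH_i/\mathbf y\HH_i$, which has the same projective
dimension over $R_0$ as $\HH_i$ has over $R$.
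\end{proof}

This applies to every ideal generated by an $M$-sequence. Such an
ideal is of linear type ([CD]), so it satisfies $\F_1$. The greatest
common divisors of each term with the later terms are totally ordered
by divisibility, so the polarization is a forest.

\section{Simplicial complexes that have sliding depth}

\begin{theorem}[A converse to Faridi's theorem]\label{converse} For a
simplicial complex $\Delta$ with facet ideal $I$, the following are
equivalent.

(a) $\Delta$ is a forest.

(b) $I$ is normally torsion-free and has sliding depth.

(c) $I$ is normally torsion-free and of linear type.
\end{theorem}

The proof goes through minors, which Soleyman Jahan and Zheng ([SZ])
used to characterize forests by free vertices.

\begin{definition}[deletion, contraction] For $v\in V$, the
\emph{deletion} $\Delta\setminus v$ has as facets the facets of
$\Delta$ that do not contain $v$. The \emph{contraction} $\Delta/v$
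has as facets the minimal sets of the form $F-v$, with $F$ a facet.
Both are taken on $V-v$. Repeating these operations gives the
\emph{minors} of $\Delta$. We count any minor without special cycles
as a forest.
\end{definition}

\begin{proposition}[Minimal non-forests]\label{minimal} Suppose that
$\Delta$ is not a forest, but that all $\Delta\setminus v$ and
$\Delta/v$ are forests. Then either $q\geq n$, or there are two
disjoint facets whose union is partitioned by $m\geq2$ other facets.
\end{proposition}

\begin{proof} In this proof ``cycle'' means special cycle, and a
\emph{triangle} is a cycle of length three. Every cycle, with facets
$F_j$ and vertices $v_j$, has the following two properties.
\begin{itemize}
\item[(D)] The union of the $F_j$ is $V$.
\item[(C)] If $v$ is not one of the $v_j$, there are an index $j$ and
a facet $E$ with $E\setminus F_j=\{v\}$ and
$\{v_j,v_{j+1}\}\not\subseteq E$.
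\end{itemize}
If (D) failed, the cycle would survive in a deletion. For (C), choose
a facet of $\Delta/v$ inside each $F_j-v$. These do not form a cycle,
so one of them, say $E-v\subseteq F_j$, omits $v_j$ or $v_{j+1}$. As
$E\not\subseteq F_j$, we get $E\setminus F_j=\{v\}$. In particular, no
vertex lies in all the facets of a cycle.

For a triangle $(F_1,F_2,F_3)$, let $X_j$ be the set of vertices that
lie in $F_j$ and in neither of the other two facets.

\medskip
\noindent\emph{Case 1. Some triangle has two facets with more than one
common vertex.}

Let $(F_1,F_2,F_3)$ be any triangle for which $Y=F_1\cap F_2$ has at
least two elements, and let $c\in Y$. Then $F_1-c$ and $F_2-c$ are
facets of $\Delta/c$. A facet of $\Delta/c$ inside $F_3$ cannot meet
both of them, or it would form a triangle with them. So there is a
facet $E_c$ with $E_c\setminus F_3=\{c\}$ such that $E_c-c$ misses
$F_1$ or $F_2$. Since $E_c$ is contained in neither $F_1$ nor $F_2$,
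it meets $X_3$.

Take $c\neq c'$ in $Y$, and let $j\in\{1,2\}$. If $E_c$ and $E_{c'}$
share a vertex of $X_3$, then $(E_c,F_j,E_{c'})$ is a triangle.
Otherwise $(E_c,F_j,E_{c'},F_3)$ is a cycle. Either way, (D) gives
$X_1=X_2=\emptyset$, while $X_3\neq\emptyset$. Applying this also to
the other pairs of facets, we obtain:
\begin{itemize}
\item[(T)] If $|F_1\cap F_2|\geq2$ in a triangle, then
$X_1=X_2=\emptyset$, and the other two intersections are single
vertices.
\end{itemize}
So $F_1=Y+b$, $F_2=Y+a$ and $F_3=X_3+a+b$. Each $E_c$ omits $a$ or
$b$.

Suppose that $E_c$ and $E_{c'}$ share no vertex of $X_3$. Say
$a\notin E_c$. In the triangle $(E_c,F_2,F_3)$, the vertices of
$E_{c'}\cap X_3$ lie only in $F_3$. By (T), $|E_c\cap F_3|=1$, so
$|E_c|=2$. Likewise $|E_{c'}|=2$. Apply (C) to $b$ and the cycle
$(E_c,F_1,E_{c'},F_3)$. It gives a facet consisting of $b$ and at most
one vertex of $E_c\cup E_{c'}$. This facet is properly contained in
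$F_1$ or $F_3$, a contradiction.

So $(E_c,F_j,E_{c'})$ is a triangle for $j=1,2$, and
$a,b\in E_c\cup E_{c'}$ by (D). Say $b\in E_c$ and $a\in E_{c'}$. Then
(T), applied to $(E_c,F_2,F_3)$ and to $(E_{c'},F_1,F_3)$, gives
$X_3\subseteq E_c\cap E_{c'}$. Applied to $(E_c,F_1,E_{c'})$, it gives
$|E_c\cap E_{c'}|=1$. Hence $n=|Y|+3$. The facets $F_1,F_2,F_3$ and
$E_c$, $c\in Y$, show that $q\geq n$.

\medskip
\noindent\emph{Case 2. There is a triangle, and any two facets of any
triangle have exactly one common vertex.}

Write $F_1=X_1+b+c$, $F_2=X_2+a+c$ and $F_3=X_3+a+b$. Let $v\in X_1$,
and take $E$ as in (C). By symmetry, assume that
$E\setminus F_2=\{v\}$ and $\{a,c\}\not\subseteq E$.

Suppose that $a\notin E$. As $E\not\subseteq F_1$, it contains some
$u\in X_2$, and $(F_1,E,F_2,F_3)$ is a cycle with vertices $v,u,a,b$.
Apply (C) to this cycle and $c$. We get a facet $E'$ with
$E'\setminus F_3=\{c\}$ or $E'\setminus E=\{c\}$.

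In the first case $E'$ omits $a$ or $b$, and so it meets $X_3$. Then
$(E',F_2,F_3)$ is a triangle missing $v$, or $(E',F_1,F_3)$ is a
triangle missing $u$. This contradicts (D). In the second case
$c\notin E$, so $(E,F_1,F_2)$ is a triangle and $E=\{u,v\}$. Then $E'$
lies in $\{c,u\}\subsetneq F_2$ or in $\{c,v\}\subsetneq F_1$, which
is impossible.

Hence $a\in E$ and $c\notin E$. So $(E,F_1,F_2)$ is a triangle and
$E=\{v,a\}$. In this way each vertex of $X_1\cup X_2\cup X_3$ gives a
different new facet, and $q\geq n$.

\medskip
\noindent\emph{Case 3. The least length $\ell$ of a cycle is at least
four.}

Call a cycle of length $\ell$ \emph{short}. Consider any short cycle,
with $v_j\in F_{j-1}\cap F_j$. Every vertex lies in exactly one $F_j$
or in exactly two consecutive ones. Indeed, suppose that it lies in at
least two. A maximal run of facets omitting it forms a cycle with the
two facets next to the run, so the run has length $\ell-2$. In
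particular, any vertex of $F_{j-1}\cap F_j$ can serve as $v_j$.

\smallskip
\emph{Step 1.} Let $v$ be any vertex, and let $E$ be a facet with
$E\setminus F_j=\{v\}$ and $\{v_j,v_{j+1}\}\not\subseteq E$. We claim
that, up to reversing the cycle, one of the following holds.
\begin{itemize}
\item[(i)] $v\in F_{j+1}$ and $v_{j+1}\in E$. If also $v\in F_{j+2}$,
then $E\cap F_{j-1}=\emptyset$.
\item[(ii)] $\ell=4$, $v$ lies only in $F_{j+2}$, and
$v_j,v_{j+1}\notin E$.
\end{itemize}
Assume that $v_j\notin E$. Let $l<j$ be the largest integer with
$v\in F_l$, and take any $u\in E\setminus F_l$. Then
$(F_l,\ldots,F_j,E)$ is a cycle with vertices
$v,v_{l+1},\ldots,v_j,u$, except that $F_j$ and $v_j$ are to be left
out if $u\in F_{j-1}$. Its length is at least $\ell$. So
$j-l\geq\ell-2$, and equality forces $u\notin F_{j-1}$. Thus $v$ lies
in no facet of the cycle other than $F_{j+1}$ and $F_{j+2}$, and
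$v\in F_{j+2}$ implies $E\cap F_{j-1}=\emptyset$.

If $v_{j+1}\notin E$, the same argument in the other direction gives
(ii). If $v_{j+1}\in E$, then $v\in F_{j+1}$, since otherwise
$(E,F_{j+1},F_{j+2})$ is a triangle. This proves the claim.

For $v\in F_0\cap F_1$ only two possibilities remain. We call $E$ a
\emph{left} or \emph{right} facet at $v$ accordingly:
$$\begin{array}{llll}
\text{left:}&E\setminus F_{-1}=\{v\},&v_0\in E,&E\cap F_{-2}=\emptyset;\\
\text{right:}&E\setminus F_{2}=\{v\},&v_2\in E,&E\cap F_{3}=\emptyset.
\end{array}$$

\emph{Step 2.} We show that consecutive facets of a short cycle have
only one common vertex. Suppose that $p\neq p'$ lie in $F_0\cap F_1$.
By (C), each of them has a left or a right facet. Left facets at both
would form a triangle with $F_1$, and right facets at both would form
one with $F_0$. So we may assume that $p$ has a left facet $L$ and no
right facet.

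Take $u\in L\setminus F_0$. Replacing $F_0$ by $L$ gives a short cycle
with $v_1=p$, in which $u$ and $v_0$ both lie in $F_{-1}\cap L$. A
right facet at $u$ for this cycle would contain $u$ and $p$ but not
$v_0$, and would form a triangle with $F_{-1}$ and $F_0$. So there is
a left facet $K$ at $u$. It satisfies $K\setminus F_{-2}=\{u\}$,
$v_{-1}\in K$ and $K\cap F_{-3}=\emptyset$. Now
$$(\ldots,F_{-2},K,L,F_0,F_1,F_2,\ldots)$$
is a cycle with vertices $\ldots,v_{-1},u,v_0,p',v_2,\ldots$.

Apply (C) to this cycle and $p$, obtaining a facet $E$. If
$E\setminus F_j=\{p\}$ with $2\leq j\leq\ell-2$, then $E$ is a right
facet at $p$ for the original cycle, which was excluded. So
$E\setminus K=\{p\}$, and $E$ is a left facet at $p$ for the short
cycle $(\ldots,F_{-2},K,L,F_1,\ldots)$. Hence $E\cap F_{-2}=\emptyset$
and $E\subseteq\{u,p\}\subsetneq L$, a contradiction.

\smallskip
\emph{Step 3.} If every vertex is one of the $v_j$, then
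$q\geq\ell=n$. Otherwise let $v$ be any other vertex, and take $E$ as
in (C). By Step 2, $v$ lies in only one facet of the cycle.

Suppose that (i) holds, say with $j=0$. Take $u\in E\setminus F_1$; it
lies only in $F_0$. Then $(\ldots,F_0,E,F_1,\ldots)$ is a cycle with
vertices $\ldots,v_0,u,v,v_2,\ldots$. Applying (C) to it and $v_1$
gives a left or a right facet at $v_1$ for the original cycle. This
facet can replace $F_0$ or $F_1$, respectively. The resulting cycle
misses $u$ or $v$, contradicting (D).

So (ii) holds for every such $v$, and $\ell=4$. Say $v\in F_2$ and
$E\setminus F_0=\{v\}$. Then $(F_0,F_1,F_2,E)$ and $(F_2,F_3,F_0,E)$
are short cycles. Step 2 gives $|E|=2$, and (D) gives
$|F_1|=|F_3|=2$. Hence $V=F_0\cup F_2$, and every vertex lies in a
two-element facet joining $F_0$ to $F_2$. Two such facets are
disjoint, since otherwise they form a triangle with $F_0$ or $F_2$.
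So they partition $F_0\cup F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}] By Theorem~\ref{known},
(a) implies (b) and (c).

For the other implications we use Burch's inequality ([Bu]), which
says that the analytic spread of $I$ is at most
$n-\min_t\depth R/I^t$. If $I$ is normally torsion-free and $\Delta$
is not a forest, then $\mm$ is associated to no power of $I$. So the
analytic spread is at most $n-1$.

(c)$\Rightarrow$(a). Both properties in (c) pass to contractions, by
inverting $x_v$. They pass to deletions, by taking the multidegrees
with $v$-coordinate zero. So a counterexample with $n$ minimal
satisfies the hypothesis of Proposition~\ref{minimal}.

Since $I$ is of linear type, its fiber ring $\bigoplus I^t/\mm I^t$ is
the polynomial ring $k[T_1,\ldots,T_q]$. Hence $q\leq n-1$. The
proposition gives a relation $x^Fx^{F'}=x^{E_1}\cdots x^{E_m}$ among
distinct generators. In the fiber ring it becomes
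$T_FT_{F'}=T_{E_1}T_{E_2}$ if $m=2$, and $T_FT_{F'}=0$ if $m>2$. Both
are impossible.

(b)$\Rightarrow$(a). We may assume that $k$ is infinite. Take a
counterexample with $n$ minimal. Sliding depth localizes and does not
depend on the generating set, so all contractions of $\Delta$ are
forests. Work in $R_\mm$. Then $I_p$ is of linear type for all
$p\neq\mm$.

If $q\leq n$, then $I$ satisfies $\F_1$. By Theorem~\ref{known}(d) it
is of linear type, and (c)$\Rightarrow$(a) gives a contradiction.

If $q>n$, take a reduction $J$ of $I$ generated by $s=n-1\geq g$
elements. Then $J\neq I$. An ideal of linear type in a local ring has
no proper reduction, so $J_p=I_p$ for $p\neq\mm$. Hence $J:I$ has
height $n$. This contradicts the following theorem of Hassanzadeh
([Ha], Theorem 2.11; see [HN], Proposition 2.4 and Theorem 2.6). In a
Cohen-Macaulay local ring, let $I$ have positive height and sliding
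depth, and let $J\subsetneq I$ be generated by $s\geq\height I$
elements. If $\height(J:I)\geq s$, then $\height(J:I)=s$.
\end{proof}

\begin{corollary}[Balanced complexes]\label{balanced} Suppose that
$\Delta$ has no special cycle of odd length, for example that it is a
bipartite graph. Then $\F(\Delta)$ has sliding depth if and only if
$\Delta$ is a forest.
\end{corollary}

\begin{proof} Such an ideal is normally torsion-free, by Corollary 1.6
of [HHTZ]. Now apply Theorem~\ref{converse}.
\end{proof}

\begin{remark} Normal torsion-freeness cannot be dropped from
Theorem~\ref{converse}. The edge ideals of the triangle and of the
pentagon are perfect of height two and Gorenstein of height three,
respectively. So they are strongly Cohen-Macaulay, and they also
satisfy $\F_1$. We do not classify the square-free monomial ideals
with sliding depth that are not normally torsion-free.
\end{remark}

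\begin{thebibliography}{HHTZ}

\bibitem[BK]{BK} A. E. Brouwer and A. Kolen, \emph{A super-balanced
hypergraph has a nest point}, Report ZW 146, Mathematisch Centrum,
Amsterdam, 1980.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[Bu]{Bu} L. Burch, \emph{Codimension and analytic spread},
Proc. Cambridge Philos. Soc. 72 (1972), 369--373.

\bibitem[CD]{CD} A. Conca and E. De Negri, \emph{$M$-sequences, graph
ideals, and ladder ideals of linear type}, J. Algebra 211 (1999),
599--624.

\bibitem[F1]{F1} S. Faridi, \emph{The facet ideal of a simplicial
complex}, Manuscripta Math. 109 (2002), 159--174.

\bibitem[F2]{F2} S. Faridi, \emph{Simplicial trees are sequentially
Cohen-Macaulay}, J. Pure Appl. Algebra 190 (2004), 121--136.

\bibitem[FHM]{FHM} L. Fouli, H. T. H\`a and S. Morey, \emph{Depth of
powers of squarefree monomial ideals}, arXiv:1907.00401.

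\bibitem[Ha]{Ha} S. H. Hassanzadeh, \emph{Cohen-Macaulay residual
intersections and their Castelnuovo-Mumford regularity}, Trans. Amer.
Math. Soc. 364 (2012); arXiv:0905.4901.

\bibitem[HN]{HN} S. H. Hassanzadeh and J. Na\'eliton, \emph{Residual
intersections and the annihilator of Koszul homologies},
arXiv:1405.4586.

\bibitem[HHTZ]{HHTZ} J. Herzog, T. Hibi, N. V. Trung and X. Zheng,
\emph{Standard graded vertex cover algebras, cycles and leaves},
Trans. Amer. Math. Soc. 360 (2008), 6231--6249.

\bibitem[HSV]{HSV} J. Herzog, A. Simis and W. V. Vasconcelos,
\emph{Koszul homology and blowing-up rings}, in: Commutative algebra
(Trento, 1981), Dekker, 1983, 79--169.

\bibitem[HKS]{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch,
\emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic
Discrete Methods 6 (1985), 721--730.

\bibitem[HR]{HR} C. Huneke and M. E. Rossi, \emph{The dimension and
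components of symmetric algebras}, J. Algebra 98 (1986), 200--210.

\bibitem[MV]{MV} S. Morey and R. H. Villarreal, \emph{Edge ideals:
algebraic and combinatorial properties}, in: Progress in commutative
algebra 1, de Gruyter, 2012, 85--126.

\bibitem[N]{N} M. R. Namiq, \emph{Regularity and linear quotients of
powers of facet ideals of simplicial forests}, arXiv:2612.07297.

\bibitem[SVV]{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal,
\emph{On the ideal theory of graphs}, J. Algebra 167 (1994), 389--416.

\bibitem[SZ]{SZ} A. Soleyman Jahan and X. Zheng, \emph{Monomial ideals
of forest type}, Comm. Algebra 40 (2012); see also arXiv:0707.2914.

\bibitem[WL]{WL} Z. Wang and D. Lu, \emph{Depth formulas and
monotonicity for powers of edge and complementary edge ideals},
arXiv:2612.10682.

\end{thebibliography}

\end{document}
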